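\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\trip}{\mathsf{trip}}
\newcommand{\prom}{\mathsf{prom}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Hourglass plabic graphs for $r\ge5$]{Hourglass plabic graphs for $r\ge 5$: leading terms, an $\fsl_5$ web basis, and the failure of local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fully reduced hourglass plabic graphs are known to give web bases for $U_q(\fsl_r)$ when $r\le4$, and for all $r$ in Pl\"ucker degree two. We study them with no restriction on the degree. For every $r$, we prove that the trip permutations of a fully reduced graph are the promotion permutations of a tableau, and that this tableau is the leading term of its invariant. For $r=5$ every tableau occurs, which gives integral $U_q(\fsl_5)$-web bases characterized by a crossing condition. In contrast with $r\le4$, we show that for each $r\ge5$ no finite set of local moves connects the fully reduced graphs with given trip permutations.
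\end{abstract}

\maketitle

\section{Introduction}

Kuperberg's \emph{web bases} \cite{Kup} describe the tensor invariants of $U_q(\fsl_2)$ and $U_q(\fsl_3)$ by planar graphs that can be recognized on sight. Web bases for $U_q(\fsl_r)$ were later built by Westbury \cite{Wes}, Fontaine \cite{Fon} and Elias \cite{Eli}; see also \cite{Bo}. Those webs are described as the output of a procedure that starts from a base point. Finding non-elliptic bases in higher rank is a long-standing problem; see \cite[\S1.2]{BER} for a recent account.

Gaetz, Pechenik, Pfannerer, Striker and Swanson proposed that the right webs are the \emph{fully reduced hourglass plabic graphs}. They proved this for $r\le4$ \cite{G2} and, using a basis of Fraser \cite{Fra}, for all $r$ in Pl\"ucker degree two \cite{G3}. In those cases three statements hold.
\begin{enumerate}
\item[(A)] The trip permutations of a fully reduced graph are the promotion permutations of a rectangular tableau.
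\item[(B)] Every rectangular tableau arises in this way, and one graph per tableau gives a basis.
\item[(C)] Fully reduced graphs with the same trip permutations are connected by a finite list of local moves, as in Postnikov's theorem \cite[Thm.~13.4]{Pos}.
\end{enumerate}
We prove (A) for all $r$, prove (B) for $r=5$, and disprove (C) for all $r\ge5$.

\begin{theorem}\label{thm:A}
Let $r\ge2$, and let $G$ be a fully reduced $r$-hourglass plabic graph of standard type and Pl\"ucker degree $d$. There is a unique $T\in\SYT(r\times d)$ with $\trip_\bullet(G)=\prom_\bullet(T)$. The invariant $[G]_q$ has leading monomial $x_T$, with coefficient $\pm q^N$ for some $N\in\mathbb Z$. In particular, fully reduced graphs with distinct trip permutations have linearly independent invariants.
\end{theorem}

\begin{theorem}\label{thm:B}
The map $G\mapsto T$ is a bijection from the trip-equivalence classes of fully reduced $5$-hourglass plabic graphs of standard type and Pl\"ucker degree $d$ to $\SYT(5\times d)$. It carries rotation to promotion and reflection to evacuation. Any choice of one graph in each class gives a basis of $\Inv_{U_q(\fsl_5)}(V_q^{\otimes5d})$, in which every web has coefficients in $\mathbb Z[q,q^{-1}]$.
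\end{theorem}

Both theorems are proved for arbitrary tensor products of fundamental representations.

\begin{theorem}\label{thm:C}
For all $r\ge5$ and $k\ge2$ there are two fully reduced $r$-hourglass plabic graphs of standard type with the following properties. They have the same trip permutations. Up to contraction, no other fully reduced graph has these trip permutations. Each has $k$ faces, and the two graphs differ along every face.

Consequently, no finite set of local moves connects all fully reduced $r$-hourglass plabic graphs with equal trip permutations through graphs of the same kind.
\end{theorem}

For $r=4$, the representatives in \cite{G2} are selected by orienting the benzene move, and this makes the basis rotation-invariant. By Theorem~\ref{thm:C} there is no finite list of moves to orient when $r=5$. Our result on rotation is accordingly weaker than theirs. Rotation carries each basis of Theorem~\ref{thm:B} to another one, so it acts by promotion up to units and lower terms. Representatives can be chosen equivariantly on free promotion orbits. We do not prove that this can be done for tableaux with rotational symmetry.

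The labelings used for Theorem~\ref{thm:A} extend the separation labeling of \cite{G2}, and the view of webs as metric objects comes from \cite{FKK}. The comparison of trips with promotion goes back to \cite{HR}. For Theorem~\ref{thm:B} we use no table of growth rules. We show instead that a vertex can be split off at any prescribed boundary edge that is not already an arc, with Greene's theorem \cite{Gre} controlling the crossings.

Section~\ref{sec:back} fixes notation and Section~\ref{sec:trip} proves Theorem~\ref{thm:A}. Section~\ref{sec:split} gives a criterion, valid for all $r$, for splitting off a vertex. Section~\ref{sec:five} checks it for $r=5$. Section~\ref{sec:moves} proves Theorem~\ref{thm:C}.

\section{Background and preliminaries}\label{sec:back}

\subsection{Promotion and chords}
Weights lie in $\mathbb Z^r/(1,\dots,1)$. For $S\subseteq[r]$ let $\eps_S$ be its indicator vector. Put $\omega_i=\eps_{[i]}$ and $\alpha_i=\eps_{\{i\}}-\eps_{\{i+1\}}$, and use the standard pairing. We say $\lambda$ is \emph{on wall $i$} if $\ip\lambda{\alpha_i}=0$, and we write $\lambda^*=(-\lambda_r,\dots,-\lambda_1)$.

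Fix a \emph{content} $(c_1,\dots,c_n)$ with $0<c_t<r$ and $\sum c_t=rd$. A \emph{word} is a sequence of sets $S_t\subset[r]$ with $|S_t|=c_t$. Its \emph{path} is the sequence of partial sums of the $\eps_{S_t}$. We order words by comparing the pairings of their paths with all $\omega_i$ at all times. A \emph{tableau} is a word whose path is dominant and ends at $0$. The number of tableaux is the dimension of $\Inv_{U_q(\fsl_r)}(\bigotimes_t\bigwedge_q^{c_t}V_q)$. For content $(1^n)$ they form $\SYT(r\times d)$.

The \emph{growth diagram} of a tableau $T$ is the array $\lambda(j,k)$, $j\le k\le j+n$, whose row $0$ is the path of $T$, with $\lambda(j,j)=\lambda(j,j+n)=0$ and
\begin{equation}\label{eq:local}
\lambda(j,k)=\operatorname{sort}\bigl(\lambda(j,k-1)+\lambda(j-1,k)-\lambda(j-1,k-1)\bigr).
\end{equation}
We use the following standard facts \cite{G1,Spe}. Row $j$ is the path of the $j$th promotion of $T$. The array is $n$-periodic, and $\lambda(k,j+n)=\lambda(j,k)^*$. The weight $\lambda(j,k)$ is the rectified shape of the entries $j+1,\dots,k$. The rule \eqref{eq:local} is reversible. We put $d_i(j,k)=\ip{\lambda(j,k)}{\omega_i}\ge0$.

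Draw \emph{points} $t\in\mathbb Z/n$ clockwise on a circle, with $b_t$ between $t-1$ and $t$. Write $\lambda(j-1,k)-\lambda(j,k)=\eps_{Z_j(k)}$. As $k$ grows, $Z_j(k)$ moves from the top $c_j$ rows to the bottom $c_j$ rows. Each time an element moves from row $i$ to row $i+1$ in step $k$, we record a \emph{chord of type $i$ from $b_j$ to $b_k$}. In standard content this means $\prom_i(T)(j)\equiv k$. The following facts are read off from \eqref{eq:local}.
\begin{enumerate}
\item[(C1)] The chords from $b_j$ form a product of two chains, of sizes $c_j$ and $r-c_j$. Covers have adjacent types, and chords whose types differ by at most $1$ are comparable. The chords ending at or before $b_k$ form an order ideal.
\item[(C2)] A chord of type $i$ from $b_j$ to $b_k$ is also a chord of type $r-i$ from $b_k$ to $b_{j+n}$. Chords with the same two ends are ordered in the same way at both ends.
\item[(C3)] If there is a chord of type $i$ from $b_j$ to $b_k$, then $\lambda(j-1,k)$ is on wall $i$.
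\item[(C4)] For $0\le j\le k\le n$, the number of chords of type $i$ from $b_1,\dots,b_j$ to $b_{k+1},\dots,b_n$ is $d_i(j,n)+d_i(0,k)-d_i(j,k)$.
\end{enumerate}
The chords determine all the sets $Z_j(k)$, and hence $T$.

\begin{lemma}\label{lem:local}
Consider an array of dominant weights with $\lambda(j-1,k)-\lambda(j,k)=\eps_{Z_j(k)}$ and $|Z_j(k)|=c_j$. If $\eps_{Z_j(k-1)}-\eps_{Z_j(k)}$ is a sum of simple roots orthogonal to $\lambda(j-1,k)$, then \eqref{eq:local} holds at $(j,k)$.
\end{lemma}
\begin{proof}
The two sets are conjugate under the stabilizer of $\lambda(j-1,k)$. So the dominant weight $\lambda(j,k)$ is a rearrangement of $\lambda(j-1,k)-\eps_{Z_j(k-1)}$.
\end{proof}

Consider a family of integer functions of $t$, each growing by $0$ or $1$ in every step. Say that it \emph{turns over in size $i$} on $[j,k]$ if we can pass from $i$ smallest functions at time $j$ to $i$ largest functions at time $k$ by exchanging, at times in $[j,k]$, chosen functions for unchosen ones of equal value.

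\begin{lemma}\label{lem:greene}
Suppose the path of $T$ is obtained by sorting a family of $r$ functions that turns over in size $i$ on $[j,k]$. Then there is no chord of type $i$ from $b_1,\dots,b_j$ to $b_{k+1},\dots,b_n$.
\end{lemma}
\begin{proof}
Two functions can change order only through a tie. So the choices give a set of $i$ rows that travels from the bottom to the top, changing only within blocks of equal entries. Pushing the set up as far as possible in each block does at least as well, so we may assume it only moves up. It then selects $i$ disjoint weakly decreasing subsequences of $S_{j+1}\cdots S_k$, where each set is read increasingly. Their total length is the sum of the $i$ largest entries at time $k$ minus the sum of the $i$ smallest at time $j$.

By Greene's theorem \cite{Gre}, this length is at most the number of boxes in the first $i$ rows of the rectified shape. Thus $d_i(j,k)\ge d_i(0,k)+d_i(j,n)$, and (C4) applies.
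\end{proof}

\subsection{Hourglass plabic graphs}
An \emph{$r$-hourglass plabic graph} is a bipartite plane graph in a disk with positive edge multiplicities summing to $r$ at each internal vertex. Its boundary vertices $b_1,\dots,b_n$ are black leaves, and the edge at $b_t$ has multiplicity $c_t$. \emph{Standard type} means that all $c_t=1$. Internal vertices with two edges are allowed, and \emph{contraction} removes them \cite[\S2.2]{G3}. In Sections~\ref{sec:trip}--\ref{sec:five}, regions touching the boundary also count as faces.

An internal vertex has $r$ \emph{slots}, which we number clockwise by integers modulo $r$. An edge of multiplicity $m$ occupies $m$ consecutive slots at each end, and identifies them preserving the clockwise order. Call a pair of integers $x<y<x+r$ \emph{proper} at a vertex if the slots $x,y$ lie in different edges. A \emph{segment of type $i$}, or $\trip_i$-segment, passes each vertex through a proper pair $(x,y)$ with $y-x=i$. It enters by $x$ if the vertex is white and by $y$ if it is black. Its reversal has type $r-i$. In standard type, $\trip_i(G)(j)=k$ if the segment of type $i$ from $b_j$ ends at $b_k$.

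Two segments \emph{cross} along a maximal common path if they change sides there. Segments that start on the same boundary edge, or end on the same boundary edge, also count as crossing there. A \emph{bad double crossing} is a pair of crossings, met in the same order by two segments whose types differ by at most $1$. The graph is \emph{fully reduced} if every component meets the boundary, no segment is closed or visits a vertex twice, and there is no bad double crossing. In standard type this is \cite[Def.~2.6]{G3}.

\subsection{Webs}
A \emph{proper labeling} gives each edge of multiplicity $m$ an $m$-subset of $[r]$, so that the labels at each internal vertex partition $[r]$. The labels of the boundary edges form its \emph{boundary word} $w$. The invariant $[G]_q$ is a sum over proper labelings of terms $\pm q^Nx_w$, where $x_w$ is the monomial basis vector \cite[\S2]{G2}.

A proper labeling has a \emph{height function} $h$ from faces to weights, defined up to a constant. Crossing an edge labeled $S$ with its white end on the right adds $\eps_S$ to $h$. Along the boundary, $h$ is the path of $w$.

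\section{The $\trip_\bullet=\prom_\bullet$ property in all degrees}\label{sec:trip}

In this section $G$ is fully reduced, of any content.

\subsection{Monotonicity}
Give the start of each segment its own position on the boundary circle, which has length $n$. The segments from $b_t$ are placed very near $b_t$, in an order extending the product order on their pairs at the neighbor of $b_t$.

Let $(x,y)$ be proper at $v$. Follow its segment backward from $v$ in the universal cover of the disk punctured at $v$, on the sheet selected by the integer naming the entry slot. This gives a lifted starting position $s_v(x,y)\in\mathbb R$, with $s_v(x+r,y+r)=s_v(x,y)+n$. The segment ends at the boundary vertex near $s_v(y,x+r)$. A \emph{step} increases one coordinate of a proper pair by $1$ and leaves it proper.

\begin{lemma}\label{lem:mono}
The function $s_v$ is strictly increasing for the product order on proper pairs. If $v$ has at least three edges, any two comparable proper pairs are joined by a chain of steps.
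\end{lemma}
\begin{proof}
Consider a step. Its two segments have adjacent types and share a slot, so they run together along a common path. Follow them away from $v$ in either direction. Where they separate, the one with the larger pair turns to the right of the other. As this happens in both directions, they cross along their common path. If the path reaches the boundary, they cross by convention.

Full reducedness now prevents their backward halves from crossing again or ending on a common boundary edge after separating. Hence $s_v$ increases along the step. If the backward halves never separate, this holds by our choice of positions.

The proper pairs form a union of rectangles, one for each ordered pair of distinct edges at $v$. With at least three edges, consecutive rectangles share sides, so comparable pairs are joined by steps. If $v$ has two edges, all segments through $v$ run along a common path to a vertex with more edges, and the order is inherited from there. If there is no such vertex, the component is a single arc and the claim is clear.
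\end{proof}

\subsection{A cycle of labelings}
Let $\phi\in\mathbb R$ lie over no starting position. At a vertex $v$, consider the order ideal of all pairs lying below some proper pair with $s_v<\phi$. Let $x_i$ be least such that $(x_i,x_i+i)$ is outside this ideal, and put $K_i=\{x_i,\dots,x_i+i-1\}$. Since we have an ideal, $K_1\subset\dots\subset K_{r-1}$. Let $K_0$ be empty and let $K_r$ contain all slots. Give the label $i$ to the edge containing the slot in $K_i\setminus K_{i-1}$.

Moving $x_i$ past a pair that is not proper exchanges two slots of one edge and changes no label. We allow such moves freely. Then $K_i$ takes every position, turning clockwise once as $\phi$ goes once around.

\begin{lemma}\label{lem:label}
This defines a proper labeling $L_\phi$. When $\phi$ passes the start of a segment $\gamma$ of type $i$, the labels $i$ and $i+1$ are exchanged along $\gamma$, and nothing else changes. The last edge of $\gamma$ gains the label $i$.
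\end{lemma}
\begin{proof}
At each vertex of $\gamma$, with pair $(x,y)$, the set $K_i$ loses $x$ and gains $y$. No other count $|K_{i'}\cap f|$ changes. So for an edge $f$ of multiplicity $m$, the numbers $|K_i\cap f|$ at its two ends differ by a constant independent of $\phi$. Both have maximum $\min(i,m)$, so they are equal. Thus the two ends give $f$ the same label, and the rest follows.
\end{proof}

Fix $i$. Call a passage across an edge \emph{tight} if it increases $\ip h{\omega_i}$ by as much as any label on that edge could. This increase is positive. Tightness means that $|K_i\cap f|$ is as large as possible when the white end is on the right, and as small as possible otherwise.

\begin{lemma}\label{lem:tight}
Let $\phi=j$ be a point. Every face other than the one containing $j$ has a tight passage into it. Every face not touching the boundary has a tight passage out of it.
\end{lemma}
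\begin{proof}
Let $f$ be an edge of a face $F$. Since $K_i$ turns clockwise, the passage across $f$ into $F$ is tight for $\phi$ in an arc $A_f$. The ends of this arc are the starts of two segments of type $i$ through $f$: the last one to bring $|K_i\cap f|$ to its extreme value, and the first one to take it away. At either end of $f$, the backward halves of these segments bound a sector that does not contain the corner of $F$. Therefore, in the universal cover of the complement of $F$, each lift of $f$ determines a lift of $A_f$.

Let $f,f'$ meet at a corner of $F$. If $K_i$ ends at this corner at a white vertex, or begins there at a black vertex, then both passages into $F$ are tight. So the lifted arcs of consecutive edges overlap.

If $F$ is interior, one circuit of $F$ translates the lifted arcs by $n$. Hence they cover the circle. Otherwise, take the path of edges of $F$ that separates $F$ from $j$. It joins two boundary vertices, and the arcs of its first and last edges end at those vertices. Hence the arcs cover the boundary interval between them, which contains $j$.

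For the second claim, let $A'_f$ be the arc on which the passage out of $F$ is tight. Lift it to lie between the chosen lift of $A_f$ and the translate of that lift by $-n$. Consecutive lifts overlap, by considering the time when the other end of $K_i$ is at the corner. So these arcs also cover the circle when $F$ is interior.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We prove the following form, for any content.

\begin{proposition}\label{prop:main}
There is a unique tableau $T$ whose chords are the segments of $G$, with the same types. It is the greatest boundary word of a proper labeling of $G$, and exactly one labeling has this word.
\end{proposition}
\begin{proof}
Let $h_j$ be the height function of $L_j$, and let $h$ be that of any proper labeling. Normalize both to vanish at the point $j$.

Following tight passages backward strictly decreases $\ip{h_j}{\omega_i}$. By Lemma~\ref{lem:tight}, every face $F$ is therefore reached from $j$ by tight passages, and
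\begin{equation}\label{eq:max}
\ip{h(F)}{\omega_i}\le\ip{h_j(F)}{\omega_i}.
\end{equation}
Similarly, tight passages lead from $F$ to the boundary. If $h$ and $h_j$ agree on the boundary, this gives the reverse inequality, so $h=h_j$. Applying \eqref{eq:max} to the labelings obtained from $L_j$ by permuting $[r]$ shows that $h_j(F)$ is dominant.

Put $\lambda(j,k)=h_j(k)$. By \eqref{eq:max} and the symmetry reversing all labels, $\lambda(k,j+n)=\lambda(j,k)^*$. Hence $\lambda(j-1,k)-\lambda(j,k)$ has the form $\eps_{Z_j(k)}$. By Lemma~\ref{lem:label},
\[
\eps_{Z_j(k-1)}-\eps_{Z_j(k)}=\sum\alpha_{\text{type}(\gamma)},
\]
summed over the segments $\gamma$ from $b_j$ to $b_k$.

Let $\gamma$ be such a segment, of type $i$, and take $\phi$ just before its start. At each vertex of $\gamma$, the labels $i,i+1$ lie on the two edges of $\gamma$. So $\ip{h_\phi}{\alpha_i}$ is constant along each side of $\gamma$, and it agrees at the points $j-1$ and $k$.

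Now move $\phi$ back to $j-1$. Only segments with type within $1$ of $i$ can affect this equality. Those that we pass start at $b_j$ before $\gamma$, so by Lemma~\ref{lem:mono} they end at or before $b_k$. They do not separate $j-1$ from $k$. Thus $\lambda(j-1,k)$ is on wall $i$.

By Lemma~\ref{lem:local}, $\lambda$ is the growth diagram of the boundary word $T$ of $L_0$, and its chords are the segments.
\end{proof}

Theorem~\ref{thm:A} follows. Rotating $G$ replaces row $0$ by row $1$, which is promotion. By \eqref{eq:max}, reflecting $G$ replaces the path $\lambda(0,k)$ by $\lambda(n-k,n)$, which is evacuation.

\section{Splitting off a vertex}\label{sec:split}

We now start from a tableau $T$ and look for a white trivalent vertex to place next to $b_1$. The rank $r$ is still arbitrary.

\subsection{Good splittings}
Put $c=c_1$ and let the time $t$ run over $[1,n]$. Regard $\lambda(1,t)$ as a partition. Let $z_1(t)\ge\dots\ge z_c(t)$ be its entries in the rows $Z_1(t)$, and let $\mu_1(t)\ge\dots\ge\mu_{r-c}(t)$ be the others. By \eqref{eq:local}, each of these functions grows by $0$ or $1$ in every step. Sorting $\mu$ and $z+1$ together gives $\lambda(0,t)$.

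Say that $\mu_g$ is \emph{above} $z_h$ if $\mu_g>z_h$. This fails at time $1$, holds at time $n$, and persists once it holds. The chords from $b_1$ record the steps at which it begins to hold.

A \emph{$g$-hit} is a time with $\mu_g=\mu_{g+1}$. It is \emph{early} if $\mu_g$ is above no $z_h$, and \emph{late} if $\mu_g$ is above every $z_h$. Let $\ell_g$ be the last early $g$-hit, let $\rho_g$ be the first late one, and let $J_g$ be the set of times strictly between them. Call $m$ \emph{admissible} if every $m$-hit is early or late and $J_m\ne\emptyset$.

Fix an admissible $m$ and put $m'=r-c-m$. On $J_m$, color the first $m$ entries of $\mu$ with $A$ and the others with $B$. Extend the coloring away from $J_m$ one step at a time: keep the colors of the positions, and then move the $A$'s to the bottom of each block of equal entries. This splits $\mu$ into sorted families $A(t)$ and $B(t)$, with steps $0$ or $1$.

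Each $A$ overtakes each $B$ exactly once, in a step $\le\ell_m+1$. It is caught by that $B$ exactly once, in a step $\ge\rho_m$. Moreover,
\begin{equation}\label{eq:sep}
\text{no $B$ is above any $z$ at times $\le\ell_m+1$, and every $A$ is above every $z$ at times $\ge\rho_m-1$.}
\end{equation}

For $\gamma=(p,p')$ with $0\le p<m$ and $0\le p'<m'$, put $|\gamma|=p+p'+1$ and define two steps:
\begin{itemize}
\item in step $\ell(\gamma)$, the $(p+1)$st lowest $A$ overtakes the $(p'+1)$st lowest $B$;
\item in step $\rho(\gamma)$, the $(p'+1)$st highest $B$ catches the $(p+1)$st highest $A$.
\end{itemize}
Order the $\gamma$ by decreasing $p$ and increasing $p'$. Then $\ell$ and $\rho$ are weakly increasing. The interval $I_\gamma=[\ell(\gamma),\rho(\gamma)-1]$ contains $J_m$.

\begin{definition}
An admissible $m$ is \emph{good} if, for every $\gamma=(p,p')$, on $I_\gamma$ the family $A$ turns over in sizes $p$ and $p+1$, and the family $B$ turns over in sizes $p'$ and $p'+1$.
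\end{definition}

Let $x(t)$ be obtained by sorting $A$, $z+1$ and $B+1$ together. Then $0,x(1),\dots,x(n),0$ is the path of a tableau $T'$ of content $(r-m,c_2,\dots,c_n,r-m')$ and degree $d+1$. We call its base point $*$, and we call its boundary vertices $b',b_2,\dots,b_n,b''$. Its other points keep their names $1,\dots,n$, and its growth diagram is $\lambda'$.

\begin{lemma}\label{lem:chords}
The chords of $T'$ at $b'$ and $b''$ are as follows.
\begin{enumerate}
\item[(a)] For each $\gamma$ there are two \emph{halves} of type $|\gamma|$: a chord $\gamma'$ from $b_{\ell(\gamma)}$ to $b'$, and a chord $\gamma''$ from $b''$ to $b_{\rho(\gamma)}$. The halves form an ideal among the chords from $b'$, and a filter among those from $b''$.
\item[(b)] The others are the chords of $T$ from $b_1$, with $b_1$ replaced by $b'$ for $\mu_1,\dots,\mu_m$ and by $b''$ for the remaining entries.
\item[(c)] If chords from $b'$ and from $b''$ have types differing by at most $1$, the first ends strictly before the second.
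\item[(d)] If $m$ is good, no chord with type within $1$ of $|\gamma|$ runs from $b',\dots,b_{\ell(\gamma)}$ to $b_{\rho(\gamma)},\dots,b''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to time $\rho_m-1$ the $A$'s only move up, and they do so within blocks of equal entries of $x(t)$. So up to that time $\lambda(1,t)$ is obtained from $x(t)$ by \eqref{eq:local}, and it equals $\lambda'(1,t)$. By \eqref{eq:sep}, each $A$ passes the $B$'s and then the $z$'s, and at time $\rho_m-1$ the $A$'s fill the top rows. This describes all chords from $b'$. Reversing time and negating all entries exchanges $A$ and $B$ and treats $b''$. This proves (a) and (b).

Chords from $b'$ end by step $\rho_m-1$, and chords from $b''$ end from step $\ell_m+2$ on. So (c) holds if either chord is a half. Otherwise the two are comparable chords of $T$ from $b_1$, and the first is the smaller. If they ended in the same step, then $\mu_m=\mu_{m+1}$ would hold before and after that step, while both entries pass some $z_h$. These two hits would be early and late, making $J_m$ empty.

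At time $\ell(\gamma)$, the two entries that have just crossed are equal in $x$. By \eqref{eq:sep}, no entry of $z+1$ is smaller. So the lowest $p$ or $p+1$ of the $A$'s, together with the lowest $p'$ or $p'+1$ of the $B$'s, are smallest entries of $x$. In the same way, the corresponding highest ones are largest entries at time $\rho(\gamma)-1$. If $m$ is good, $x$ thus turns over on $I_\gamma$ in sizes $|\gamma|-1$, $|\gamma|$ and $|\gamma|+1$. Lemma~\ref{lem:greene} gives (d).
\end{proof}

From now on $m$ is good.

\subsection{Recovering the tableau}

\begin{lemma}\label{lem:join}
For $1\le j\le k\le n$ we have
\begin{equation}\label{eq:join}
\lambda(j,k)=\lambda'(j,k)-\sum_{\gamma:\ j<\ell(\gamma),\ \rho(\gamma)\le k}\alpha_{|\gamma|}.
\end{equation}
Hence the chords of $T$ are obtained from those of $T'$ by joining each $\gamma'$ to $\gamma''$ and moving the remaining ends at $b',b''$ to $b_1$.
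\end{lemma}
\begin{proof}
Let $\hat\lambda$ be the right side. It agrees with $\lambda$ for $j=1$, because step $\rho(\gamma)$ moves an $A$ down across wall $|\gamma|$. It suffices to check the hypotheses of Lemma~\ref{lem:local} for $\hat\lambda$.

\emph{Differences.} The difference $\hat\lambda(j-1,k)-\hat\lambda(j,k)$ is $\omega_{c_j}$ minus the simple roots of certain chords of $T'$ from $b_j$. These are the chords ending by $b_k$, and the halves $\gamma'$ with $\rho(\gamma)\le k$. We claim that they form an ideal.

A chord covered by such a $\gamma'$ ends no later than $b'$. By Lemma~\ref{lem:chords}(d), it does not end on $b_{k+1},\dots,b''$. If it ends on $b'$, then by (C2) it is a half $\delta'$ with $\delta<\gamma$, and $\rho(\delta)\le k$. This proves the claim, so the difference has the form $\eps_Z$.

\emph{Dominance.} Fix $i$. If no term of the sum has $|\gamma|=i$, then $\ip{\hat\lambda}{\alpha_i}\ge\ip{\lambda'}{\alpha_i}\ge0$. Suppose some term does. Then (C4) and Lemma~\ref{lem:chords}(d), in types $i-1,i,i+1$, give
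\[
\ip{\lambda'(j,k)}{\alpha_i}=\ip{x(j)}{\alpha_{r-i}}+\ip{x(k)}{\alpha_i}.
\]
For a set $X$ of pairs $\gamma$, put $D(X)=\sum_{\gamma\in X}\ip{\alpha_{|\gamma|}}{\alpha_i}$. Let $X=\{\gamma:\ell(\gamma)>j\}$ and $Y=\{\gamma:\rho(\gamma)\le k\}$. Every $\gamma$ of type $i-1$, $i$ or $i+1$ is comparable with the given term, so it lies in $X\cup Y$. On the whole rectangle $D$ equals $\delta_{im}+\delta_{im'}$. Therefore $D(X\cap Y)=D(X)+D(Y)-\delta_{im}-\delta_{im'}$.

Tracking the positions of the $A$'s and the $B$'s gives
\[
\ip{\lambda(1,k)}{\alpha_i}=\ip{x(k)}{\alpha_i}+\delta_{im}-D(Y),\qquad
\ip{\lambda(0,j)}{\alpha_{r-i}}=\ip{x(j)}{\alpha_{r-i}}+\delta_{im'}-D(X).
\]
Combining these identities,
\begin{equation}\label{eq:add}
\ip{\hat\lambda(j,k)}{\alpha_i}=\ip{\lambda(0,j)}{\alpha_{r-i}}+\ip{\lambda(1,k)}{\alpha_i}\ge0.
\end{equation}

\emph{Walls.} Consider a chord of $T'$ of type $i$ from $b_j$ to $b_k$, with $2\le j<k\le n$. By Lemma~\ref{lem:chords}(d), no term in $\hat\lambda(j-1,k)$ has type within $1$ of $i$. So this weight is on wall $i$ by (C3). For a joined chord $\gamma$, apply \eqref{eq:add} at $(\ell(\gamma)-1,\rho(\gamma))$. Both summands vanish, because the relevant $A$ and $B$ are equal at those two times.
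\end{proof}

For $i\in\{1,r-1\}$ let $\Phi_i(T)=\sum d_i(j,k-1)$, summed over the chords of type $i$ from $b_j$ to $b_k$ with $1\le j\le n$. Put $\Phi=\Phi_1+\Phi_{r-1}\in\frac1r\mathbb Z_{\ge0}$.

\begin{lemma}\label{lem:phi}
We have $\Phi(T')=\Phi(T)-1$.
\end{lemma}
\begin{proof}
Each boundary vertex starts one chord of type $1$ and ends one. For such a chord from $b_j$ to $b_k$,
\[
d_{r-1}(k,j-1+n)=d_1(j-1,k)=d_1(j,k-1)+1-(c_j+c_k)/r .
\]
Hence $\Phi=2\Phi_1+n-2d$. Both $n$ and $d$ grow by $1$ in passing to $T'$, so we must show that $\Phi_1$ is unchanged.

Let $\gamma=(0,0)$, the only pair with $|\gamma|=1$. By (C4) and Lemma~\ref{lem:chords}(d), its term in $\Phi_1(T)$ is the sum of the terms of its two halves. We check the other terms with \eqref{eq:join}. Those coming from $\lambda(j,k)$ with $1\le j\le k\le n$ are unchanged, since their intervals do not contain $\gamma$ by Lemma~\ref{lem:chords}(b) and (d). The remaining terms have the form $d_{r-1}(j,k)$ with $1\le j\le k\le n$. They are unchanged because $|\delta|\le r-2$ for all pairs $\delta$.
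\end{proof}

\subsection{Recovering the graph}

\begin{proposition}\label{prop:glue}
If $T'$ is the tableau of a fully reduced graph $G'$, then so is $T$.
\end{proposition}
\begin{proof}
Make $b'$ and $b''$ internal. Join them to a new white vertex $u$ by edges of multiplicities $m$ and $m'$, and join $u$ to $b_1$ with multiplicity $c$. Call the result $G$.

By Lemma~\ref{lem:mono}, the segments of each type at $b'$ or $b''$ end in the order of their slots. Inspecting the slots of $u$, we see that $G$ joins each $\gamma'$ to $\gamma''$ and sends the other segments at $b',b''$ to $b_1$. By Lemma~\ref{lem:join}, the segments of $G$ are the chords of $T$. It remains to show that $G$ is fully reduced.

\emph{Self-intersections.} Suppose $\gamma'$ and $\gamma''$ share a vertex $v$ of $G'$. We may take $v$ to have at least three edges. Number the boundary vertices so that $b''$ is both $0$ and $n+1$. Choose pairs at $v$ for $\gamma''$ and $\gamma'$ with lifted starts $0$ and $\ell(\gamma)$, and join them by a chain of steps.

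We claim that every member of the chain is a half $\delta''$ with $\delta\ge\gamma$. Suppose this holds for the pair $(x,y)$, and consider the next pair. Its reverse is at most $(x+r,y+r)$. By Lemma~\ref{lem:mono}, its segment therefore starts in $[0,\ell(\gamma)]$ and ends in $[\rho(\delta),n+1]$. Since $\ell(\gamma)\le\ell(\delta)$, Lemma~\ref{lem:chords}(d) forces it to start at $0$. It is larger than $\delta''$ among the chords from $b''$, so it is again a half. This proves the claim, which is absurd for the last member $\gamma'$.

\emph{Two segments through $u$.} Let their types differ by at most $1$. We claim that their forward parts do not cross after separating. If they leave $u$ by the same edge, this holds because $G'$ is fully reduced. Otherwise we may assume that one part, $\sigma'$, starts at $b'$ and the other, $\sigma''$, starts at $b''$.

Suppose they cross. Up to the first crossing along $\sigma''$, they enclose a region $\Omega$ containing $*$. Every later crossing along $\sigma''$ occurs earlier along $\sigma'$. So whenever $\sigma''$ crosses back it enters $\Omega$, and it can leave $\Omega$ only across $\sigma'$. Hence $\sigma''$ ends no later than $\sigma'$, contrary to Lemma~\ref{lem:chords}(c).

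The backward parts do not cross, for the same reason. Any remaining crossing away from $u$ involves the forward part of one segment and the backward part of the other. As $G'$ is fully reduced, all crossings are then met in opposite orders.

\emph{One segment through $u$.} A new bad double crossing must involve a joined segment $\gamma$ and a segment $\sigma$ of $G'$ that crosses $\gamma'$ and next crosses $\gamma''$. This piece of $\sigma$ and the two halves enclose a region $\Omega$ containing $*$.

Afterwards $\sigma$ can cross $\gamma''$ only at earlier points, so it can return only into $\Omega$. It cannot leave $\Omega$ across $\gamma'$, as that would be a bad double crossing in $G'$. So $\sigma$ ends on one of $b_{\rho(\gamma)},\dots,b_n$. Symmetrically, it starts on one of $b_2,\dots,b_{\ell(\gamma)}$. This contradicts Lemma~\ref{lem:chords}(d).
\end{proof}

\section{Every five-row tableau has a fully reduced graph}\label{sec:five}

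The \emph{dual} $T^*$ has growth diagram $\lambda^*$ and content $(r-c_t)$. A fully reduced graph for $T^*$ gives one for $T$: swap the colors and insert a white vertex of simple degree two next to each boundary vertex. Also $\Phi(T^*)=\Phi(T)$.

Call $b_1$ \emph{capped} if $\lambda(1,t)=0=\lambda(0,t+1)$ for some $t$. Then all its chords end at $b_{t+1}$, and by (C4) no chord crosses them.

\begin{proposition}\label{prop:five}
Let $r=5$. If $b_1$ is not capped, then $T$ or $T^*$ has a good $m$.
\end{proposition}
\begin{proof}
By duality we may assume $c\in\{1,2\}$. We use the symmetry that reverses time and the order of the entries. We also use the following consequence of all steps being $0$ or $1$.
\begin{quote}
($\dagger$) If $t$ is a $g$-hit for each $g$ in some interval, then each of $t-1$ and $t+1$ is a $g$-hit for all but at most one of these $g$.
\end{quote}
A family of two functions turns over in size $1$ as soon as the two are equal at some time.

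\emph{The case $c=2$.} Here an admissible $m=1$ is good if $J_1$ contains a $2$-hit, and symmetrically for $m=2$. For $T^*$ we have $m=m'=1$, so admissible implies good. Suppose that this value is not admissible for $T^*$. Since $b_1$ is not capped, there is then a time $t$ with $\mu_1>z_1=z_2\ge\mu_3$. By symmetry assume that $\mu_2\le z_2$ at time $t$.

All $1$-hits before $t$ are early and all those after $t$ are late. So $1$ is admissible. If $J_1$ contains a $2$-hit we are done. Otherwise ($\dagger$) shows that $[\ell_1,\rho_1]$ contains no $2$-hit. The $2$-hits before this interval are early and those after it are late. So $2$ is admissible, $J_2$ contains the $1$-hit $\ell_1$, and $2$ is good.

\emph{The case $c=1$.} Every hit is now early or late, and $\ell_g<\rho_{g'}$ whenever $|g-g'|\le1$. If $J_2$ contains a $1$-hit and a $3$-hit, then $2$ is good.

For $m=1$, let $a$ be the last $2$-hit $\le\ell_1$, and let $a'$ be the first $2$-hit $\ge\rho_1$. It suffices that $B$ turn over in size $1$ on $(a,\rho_1)$ and in size $2$ on $(\ell_1,a')$. A $2$-hit in $J_1$ is a tie of the upper two $B$'s. A $3$-hit in $(a,a')$ is a tie of the lower two. So $1$ is good under the following condition.
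\begin{quote}
($\ddagger$) There are $2$-hits $y,y'\in J_1$ such that each of $(a,y]$ and $[y',a')$ contains a $3$-hit.
\end{quote}
In particular, $1$ is good if $J_1$ contains a $2$-hit, a $3$-hit and a $2$-hit in weakly increasing order. The symmetric statements hold for $m=3$. Put $\bar J=[\ell_2,\rho_2]$. We first reduce to the case in which $\bar J$ contains no $1$-hit and no $3$-hit.

Suppose $J_2\neq\emptyset$. Unless $2$ is good, we may assume by symmetry that $J_2$ has no $1$-hit. By ($\dagger$), neither has $\bar J$, so $\bar J\subseteq J_1$. If $\bar J$ contains a $3$-hit, then $1$ is good.

Suppose $J_2=\emptyset$, so that $\bar J=\{t,t+1\}$ and $\mu_2,\mu_3$ pass $z$ together. A $3$-hit at $t+1$ forces one at $t$, and a $1$-hit at $t$ forces one at $t+1$. If $t$ is a $3$-hit but not a $1$-hit, then $t\in J_1$ and $1$ is good. If $t+1$ is a $1$-hit but not a $3$-hit, then $3$ is good. If $\bar J$ has a $1$-hit or a $3$-hit and neither case applies, then both times are hits of all three kinds, and $b_1$ is capped.

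We may therefore assume $\bar J\subseteq J_1\cap J_3$. If neither $[\ell_3,\ell_1]$ nor $[\rho_1,\rho_3]$ contains a $2$-hit, then $a<\ell_3$ and $\rho_3<a'$. So ($\ddagger$) holds with $y=\ell_2$ and $y'=\rho_2$.

Otherwise, suppose that $y\in[\ell_3,\ell_1]$ is a $2$-hit; the other interval is treated in the same way with time reversed. We may take $y>\ell_3$. Indeed, if $y=\ell_3$, then ($\dagger$) shows that $\ell_3\ne\ell_1$ and that $y+1$ is also a $2$-hit. Now $J_3$ contains the $2$-hit $y$, the $1$-hit $\ell_1$ and the $2$-hit $\ell_2$, in this order. So $3$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show by induction on $\Phi$ that every tableau with $r=5$, of any content, has a fully reduced graph. If every boundary vertex is capped, the chords form a noncrossing matching. We then take a union of arcs, with one white vertex on each. Otherwise, rotate so that $b_1$ is not capped, and apply Proposition~\ref{prop:five}, Lemma~\ref{lem:phi} and Proposition~\ref{prop:glue}.

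Together with Section~\ref{sec:trip}, this gives the bijection and its equivariance. Choose a graph $G_T$ for each $T$. By Proposition~\ref{prop:main}, the coefficients of the monomials $x_{T'}$ in the invariants $[G_T]_q$ form a triangular matrix, with units of $\mathbb Z[q,q^{-1}]$ on the diagonal. The number of tableaux is the dimension of the invariant space. So the $[G_T]_q$ form a basis, and every invariant with Laurent polynomial coordinates has Laurent polynomial coefficients in it.
\end{proof}

\section{Local moves do not suffice}\label{sec:moves}

\subsection{A strip of hexagons}
Let $r\ge5$ and $k\ge2$. Draw $k$ hexagons in a row. From left to right, the top path is $u_0p_1u_1\cdots p_ku_k$ and the bottom path is $w_0q_1w_1\cdots q_kw_k$. The \emph{rungs} are the edges $u_jw_j$. The vertices $u_j,q_j$ are white and $p_j,w_j$ are black. Attach an outward \emph{leg} to every $p_j$ and $q_j$, and to $u_0,w_0,u_k,w_k$.

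We define the graph $G_k$ by listing the slots of each edge. Put $O=\{5,\dots,r\}$. In general,
\[
p_ju_j:\{1,2\},\quad u_{j-1}p_j:\{3,4\},\quad w_{j-1}q_j:\{1\},\quad q_jw_j:\{2,3,4\},\quad\text{rungs and legs}:O.
\]
The exceptions are at the two ends.
\begin{itemize}
\item On the left, $u_0p_1$ has $\{3\}$, the leg at $p_1$ has $\{4\}\cup O$, and the legs at $u_0,w_0$ have $\{2\}$. The first rung has $\{4,\dots,r+1\}$ at $u_0$ and $\{3,\dots,r\}$ at $w_0$.
\item On the right, $q_kw_k$ has $\{2,3\}$, and both the last rung and the leg at $q_k$ have $\{4\}\cup O$. The legs at $u_k,w_k$ have $\{3\}$ and $\{1\}$, respectively.
\end{itemize}
A leg at a black vertex reaches the boundary through a white vertex of simple degree two.

A segment keeps its two slot numbers, except that both shift by $1$ along the first rung. Tracing gives the following complete list, up to reversal. We name legs by their vertices and put types in parentheses.
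\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
along the top & $u_0\to u_k\ (1)$,\quad $w_0\to u_k\ (2)$,\quad $p_1\to q_k\ (2)$,\quad $p_1\to w_k\ (3)$\\ \hline
along the bottom & $w_0\to w_k\ (1)$,\quad $u_0\to w_k\ (2)$,\quad $u_0\to q_k\ (3)$\\ \hline
across one rung & $p_j\to q_{j+1}\ (4,\dots,r-1)$,\quad $p_j\to q_j\ (3,\dots,r-2)$,\\
& $p_{j+1}\to q_j\ (2,\dots,r-3\text{ and }1,\dots,r-4)$,\\
& $p_1\to w_0$ and $u_k\to q_k\ (1,\dots,r-3)$,\\
& $u_0\to q_1$ and $p_k\to w_k\ (4,\dots,r-1)$
\end{tabular}
\end{center}

Of the top segments, the first two meet bottom segments only at the left end, and the last two only at the right end. Any two segments on the list meet in at most one common path, with one exception: $p_1\to q_k$ meets the segments $p_{k-1}\to q_k$ twice. These have types $2$ and at least $4$. Hence $G_k$ is fully reduced.

For $h\in\mathbb Z^k$, define $G_k(h)$ as follows. For each $j$, add $h_j$ to the multiplicities of $u_{j-1}p_j$, $u_jw_j$ and $w_{j-1}q_j$, and subtract $h_j$ from the other three edges of the $j$th hexagon.

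The graph $G'_k=G_k(1,\dots,1)$ is obtained from $G_k$ by a half-turn and a swap of colors. So it is fully reduced. This operation sends $u_j$ to $w_{k-j}$ and $p_j$ to $q_{k+1-j}$. It turns a segment $a\to b$ of type $i$ into a segment of type $i$ from the image of $b$ to the image of $a$. The list above is invariant under it. So $G_k$ and $G_k'$ have the same tableau.

\subsection{Proof of Theorem~\ref{thm:C}}
Split each boundary edge of multiplicity $c$ into $c$ simple edges at its white end. This puts $G_k$ and $G'_k$ in standard type and creates no bad double crossing. In the greatest boundary word, it replaces each set by its elements in increasing order. By Proposition~\ref{prop:main}, the two graphs still have equal trip permutations.

Let $H$ be any fully reduced graph with these trip permutations. Its underlying plabic graph is reduced \cite[Prop.~2.9]{G3}. Reduced plabic graphs with the same trip permutation are related by square moves and contractions \cite[Thm.~13.4]{Pos}. The strip has no square face, so $H$ contracts to a graph on the same strip. Its multiplicities have the same sums at all vertices, so it equals $G_k(h)$ for some $h$. The edges $w_{j-1}q_j$ and $p_ju_j$ must have positive multiplicity, so $h\in\{0,1\}^k$. We show that $h$ is constant.

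Suppose $h_j=0$ and $h_{j+1}=1$. Follow the segment of type $4$ that enters at $p_j$ with slots $\{1,5\}$. The edge $u_jp_{j+1}$ now has slots $\{3,4,5\}$, and the leg at $p_{j+1}$ contains slot $1$. So we obtain a segment $p_j\to p_{j+1}$, which is not on the list.

Otherwise $h=(1^s,0^{k-s})$. Suppose $0<s<k$, and number the slots so that $p_1u_1$ has $\{1\}$. Follow the segment of type $3$ that enters at $p_1$ with slots $\{1,4\}$. It runs along the top to $u_s$, where the rung has slots $\{4\}\cup O$. It then descends and runs along the bottom to $q_k$. So we obtain a segment $p_1\to q_k$ of type $3$, which is not on the list.

Thus $H$ contracts to $G_k$ or to $G_k'$.

A local move replaces the part of a graph inside a subdisk by another graph with the same boundary. Suppose a sequence of such moves leads from $G_k$ to $G_k'$ through fully reduced graphs with these trip permutations. Some single move must change the contracted graph from $G_k$ to $G'_k$. It changes the multiplicities at each of $p_1,\dots,p_k$, so the number of edges it involves grows without bound with $k$. No finite set contains such moves for all $k$. \qed

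\begin{thebibliography}{GPPSS3}
\bibitem[Bo+]{Bo} M.~Bo et al., \emph{Leading term strandings for webs}, arXiv:2608.27425.
\bibitem[BER]{BER} E.~Bodish, B.~Elias and D.~E.~V.~Rose, \emph{Type $B$ webs}, arXiv:2607.13252.
\bibitem[Eli]{Eli} B.~Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840.
\bibitem[Fon]{Fon} B.~Fontaine, \emph{Generating basis webs for $SL_n$}, Adv. Math. \textbf{229} (2012).
\bibitem[FKK]{FKK} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013).
\bibitem[Fra]{Fra} C.~Fraser, \emph{Webs and canonical bases in degree two}, Comb. Theory \textbf{3} (2023).
\bibitem[GPPSS1]{G1} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker and J.~P.~Swanson, \emph{Promotion permutations for tableaux}, Comb. Theory \textbf{4} (2024).
\bibitem[GPPSS2]{G2} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker and J.~P.~Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, Invent. Math.; arXiv:2306.12501.
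\bibitem[GPPSS3]{G3} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker and J.~P.~Swanson, \emph{Web bases in degree two from hourglass plabic graphs}, arXiv:2402.13978.
\bibitem[Gre]{Gre} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974).
\bibitem[HR]{HR} S.~Hopkins and M.~Rubey, \emph{Promotion of Kreweras words}, Selecta Math. \textbf{28} (2022).
\bibitem[Kup]{Kup} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996).
\bibitem[Pos]{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.
\bibitem[Spe]{Spe} D.~E.~Speyer, \emph{Schubert problems with respect to osculating flags of stable rational curves}, Algebr. Geom. \textbf{1} (2014).
\bibitem[Wes]{Wes} B.~W.~Westbury, \emph{Web bases for the general linear groups}, J. Algebraic Combin. \textbf{35} (2012).
\end{thebibliography}

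\end{document}
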